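\documentclass{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tqed}{\hfill$\blacksquare$\bigskip}
\numberwithin{equation}{section}

\begin{document}
\title{Saddlepoint and Edgeworth approximations for the minimum covariance determinant estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cator and Lopuha\"a showed that the minimum covariance determinant (MCD) estimators are asymptotically normal when a certain derivative is non-singular. Under the same conditions we determine their density on a fixed neighborhood of the MCD functional, apart from an exponentially small mass. The relative error tends to zero, and it is $O(1/n)$ if the underlying density is Lipschitz near the boundary of the optimal ellipsoid. The formula involves the probability that a locally optimal subsample is the global optimum. At the MCD functional this probability turns out to be a determinant. It follows that the central limit theorem holds in total variation, at the optimal rate $n^{-1/2}$ in the Lipschitz case. With one more derivative we obtain an Edgeworth expansion with error $O(1/n)$ over all Borel sets, although the remainder in the standardized linear expansion has exact order $n^{-1/4}$. No symmetry or moment conditions are used.
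\end{abstract}

\section{Introduction}
The MCD estimators of Rousseeuw~\cite{R85} are the mean and covariance matrix of the subsample of given size whose covariance matrix has the smallest determinant. They are a standard starting point for outlier detection and robust multivariate inference. In practice their limit distribution is often supplemented with finite sample corrections~\cite{PVW,CPT}, which raises the question of how accurate the limit is and what the next term looks like.

For elliptically contoured densities, Butler, Davies and Jhun~\cite{BDJ} proved asymptotic normality of the location estimator, and Croux and Haesbroeck~\cite{CH} computed the influence function of the covariance functional. Cator and Lopuha\"a~\cite{CL12} obtained, for general distributions, the expansion
\begin{equation}\label{eq:linear}
\widehat\theta_n-\theta_0=-\Lambda'(\theta_0)^{-1}\frac1n\sum_{i=1}^n\Psi(X_i,\theta_0)+\mathcal R_n,
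\qquad \mathcal R_n=o_\PP(n^{-1/2}),
\end{equation}
in notation recalled below. In~\cite{CL10} they computed $\Lambda'(\theta_0)$, proved its non-singularity under symmetry conditions, and derived the normal limit in the elliptical model. Paindaveine and Van Bever~\cite{PVB} treated the corresponding estimator of shape. These results are all of first order. We know of no earlier rate of convergence, local limit theorem or Edgeworth expansion for the MCD estimators.

For smooth $M$-estimators much more is known. The saddlepoint method of Daniels~\cite{Dan} gives their density with relative error $O(1/n)$; see Field~\cite{Field}, Skovgaard~\cite{Sk} and Almudevar, Field and Robinson~\cite{AFR}. Among non-smooth statistics, the closest results are the saddlepoint approximation for the trimmed mean by Helmers et al.~\cite{HJQZ} and the density approximation for regression quantiles by Portnoy~\cite{Por}. From this literature we take exponential tilting, the device of computing the intensity of solutions of an estimating equation, and conditioning on the observation at the trimming boundary. The MCD presents an additional obstacle. Its score function is discontinuous and its objective is not convex, so that several solutions compete in every neighborhood of $\theta_0$, even in the limit. The intensity of solutions is therefore not the density of the estimator. For the bivariate normal distribution with half of the observations retained, it is too large by a factor of about $225$.

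In this paper we show that the competition is decided by the observations within distance of order $1/n$ from the boundary of the ellipsoid. These form approximately a Poisson process. This leads to a saddlepoint formula for the density of $\widehat\theta_n$ under the conditions used for~\eqref{eq:linear} in~\cite{CL10}, with the classical relative error $O(1/n)$ for Lipschitz densities. An exact identity for the Poisson model then yields a Berry--Esseen bound of optimal order and an Edgeworth expansion, both in total variation. These cannot be obtained by bounding the remainder in~\eqref{eq:linear}, because $\sqrt n\,\mathcal R_n$ has exact order $n^{-1/4}$.

Section~\ref{sec:def} contains the definitions and a necessary and sufficient condition for non-singularity. The main results are stated in Section~\ref{sec:main} and specialized to elliptically contoured densities in Section~\ref{sec:ell}. The proofs are collected in an appendix.

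\section{Definition and preliminaries}\label{sec:def}
Let $X_1,\ldots,X_n$ be a sample from a distribution $P$ on $\R^k$ with density $f$. Fix $0<\gamma<1$ and put $h=\lceil n\gamma\rceil$ and $\eps_n=h-n\gamma$. For $\theta=(m,\Sigma,r)$, with $\Sigma$ positive definite and $r>0$, let
\[
E(\theta)=\{x\in\R^k:(x-m)'\Sigma^{-1}(x-m)\le r^2\}.
\]
For a subsample $S$ of size $h$, let $\theta_S=(m_S,\Sigma_S,r_S)$ consist of its mean, its covariance matrix with divisor $h$, and the smallest radius for which $S\subset E(\theta_S)$. If $h>k$, the determinants $\det\Sigma_S$ are almost surely positive and distinct. If $S_n$ has the smallest one, the MCD estimator is $\widehat\theta_n=(\widehat\mu_n,\widehat\Sigma_n,\widehat\rho_n)=\theta_{S_n}$. We call $S$ \emph{separated} if $E(\theta_S)$ contains no other observation. The separated subsamples are the fixed points of the concentration step of~\cite{RVD}, and $S_n$ is one of them (Proposition~4.2 in~\cite{CL12}).

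The MCD functional $(\mu_0,\Sigma_0)$ is the mean and covariance of $P$ conditioned on a set of probability $\gamma$, chosen to minimize the determinant. An optimal set exists and has the form $E(\theta_0)$, with $\theta_0=(\mu_0,\Sigma_0,\rho_0)$ (Theorems~3.1 and~3.2 in~\cite{CL12}). As in~\cite{CL10}, we assume:
\begin{itemize}
\item[(A)] the MCD functional at $P$ is unique;
\item[(B)] $f$ is continuous and strictly positive on a neighborhood of $\partial E(\theta_0)$.
\end{itemize}
Let $\varpi$ be a concave increasing function, with $\varpi(0+)=0$ and $\varpi(t)\ge t$, such that $|f(x)-f(\tilde x)|\le\varpi(|x-\tilde x|)$ near $\partial E(\theta_0)$. Such a function exists by (B), and it can be taken linear if $f$ is Lipschitz there. By affine equivariance we assume from now on that $\mu_0=0$ and $\Sigma_0=I$.

Let $S(k)$ be the space of symmetric $k\times k$ matrices. On $V=\R^k\times S(k)$, which has dimension $d=k(k+3)/2$, we use the inner product
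\[
\ip{(a,A)}{(b,B)}=a'b+\tfrac12\Tr(AB).
\]
Norms, covariance operators and Lebesgue measure on $V$ and on $V\times\R$ refer to this inner product. With $z=\Sigma^{-1/2}(x-m)$, define
\[
\tau(z)=(z,zz'-I)\in V,\qquad
\Psi(x,\theta)=\big(\tau(z)\one_{\{|z|\le r\}},\ \one_{\{|z|\le r\}}-\gamma\big).
\]
Let $\Lambda(\theta)$ and $\Omega(\theta)$ be the mean and covariance of $\Psi(X_1,\theta)$, so that $\Lambda(\theta_0)=0$. We use $\Sigma$ as a parameter where~\cite{CL10} uses $\Sigma^{1/2}$; this does not affect non-singularity.

Let $d\omega$ be surface measure on the unit sphere $\Sph$ of $\R^k$ (counting measure if $k=1$). For a finite measure $\kappa$ on $\Sph$ with total mass $|\kappa|>0$, define an operator on $V$ by
\[
K(\kappa,r)=2\int(\tau(r\omega)-\bar\tau)\otimes(\tau(r\omega)-\bar\tau)\,\kappa(d\omega),
\qquad \bar\tau=\frac1{|\kappa|}\int\tau(r\omega)\,\kappa(d\omega).
\]
Put
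\[
\kappa_0(d\omega)=\frac{\rho_0^{k-2}}{2\gamma}f(\rho_0\omega)\,d\omega,\qquad
K_0=K(\kappa_0,\rho_0),\qquad \tau_0(\omega)=\tau(\rho_0\omega),
\]
and let $\bar\tau_0$ be the corresponding mean. In this notation Theorem~3.1 in~\cite{CL10} states that, for $y=(v,t)$ with $v=(a,A)$,
\begin{equation}\label{eq:deriv}
\Lambda'(\theta_0)y=-\gamma(v,0)+\gamma\int\ell_y\,(\tau_0,1)\,d\kappa_0,
\qquad \ell_y(\omega)=2\rho_0a'\omega+\rho_0^2\,\omega'A\omega+2\rho_0t.
\end{equation}
Here $\ell_y(\omega)$ is the first order value of $|x|^2-\rho_0^2$ at the point $x\in\partial E(\theta_0+y)$ with direction $\omega$.

\begin{prop}\label{prop:crit}
Suppose that (A) and (B) hold. Then the eigenvalues of $K_0$ lie in $[0,1]$ and
\begin{equation}\label{eq:detL}
|\det\Lambda'(\theta_0)|=2\rho_0|\kappa_0|\gamma^{d+1}\det(I-K_0).
\end{equation}
Moreover, non-singularity of $\Lambda'(\theta_0)$ and tightness of $\sqrt n(\widehat\theta_n-\theta_0)$ are each equivalent to
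\begin{itemize}
\item[\rm(C)] the largest eigenvalue $\|K_0\|$ is smaller than $1$.
\end{itemize}
\end{prop}
Thus (C) holds under the symmetry conditions of Theorem~3.2 in~\cite{CL10}, and it cannot be omitted from any central limit theorem at rate $\sqrt n$. Under (C) we write $W$ for the covariance of $\Lambda'(\theta_0)^{-1}\Psi(X_1,\theta_0)$ and $\phi_W$ for the density of $N(0,W)$.

\section{Density and Edgeworth expansion of $\widehat\theta_n$}\label{sec:main}
The formula for the density has two ingredients. The first is an exponential tilt. For $\theta$ near $\theta_0$, let $f_\theta(z)=(\det\Sigma)^{1/2}f(m+\Sigma^{1/2}z)$ and
\[
F(\theta)=\int_{|z|\le r}f_\theta(z)\,dz,\qquad
M(\theta)=\min_{\lambda\in V}\int_{|z|\le r}e^{\ip{\lambda}{\tau(z)}}f_\theta(z)\,dz.
\]
The minimum is attained at a unique $\lambda(\theta)$; see Lemma~\ref{lem:reg}. The functions
\[
g^-_\theta=\frac{e^{\ip{\lambda(\theta)}{\tau}}f_\theta}{M(\theta)}
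\qquad\text{and}\qquad g^+_\theta=\frac{f_\theta}{1-F(\theta)}
\]
will be regarded as probability densities on $\{|z|\le r\}$ and $\{|z|\ge r\}$, respectively. Under $g_\theta^-$ the vector $\tau$ has mean zero; let $\Gamma(\theta)$ be its covariance. Define
\[
\kappa^-_\theta(d\omega)=\frac{r^{k-2}}2g_\theta^-(r\omega)\,d\omega,\qquad
\kappa^+_\theta(d\omega)=\frac{1-\gamma}{\gamma}\,\frac{r^{k-2}}2g_\theta^+(r\omega)\,d\omega,
\]
both of which equal $\kappa_0$ at $\theta_0$, and
\[
L(\theta)=\gamma\log\frac{\gamma}{M(\theta)}+(1-\gamma)\log\frac{1-\gamma}{1-F(\theta)},\qquad
a(\theta)=\frac{2r|\kappa^-_\theta|\,\gamma^{(d+1)/2}}{(\det\Sigma)^{(k+2)/2}\sqrt{(1-\gamma)\det\Gamma(\theta)}}.
\]
Let $L_n$ be defined as $L$, with $h/n$ in place of $\gamma$.

The second ingredient is a model for the observations near the boundary. Given measures $\kappa^-,\kappa^+$ on $\Sph$ and $r>0$, take a Poisson process of points $(\omega_i,s_i)\in\Sph\times\R$ with intensity $\kappa^-(d\omega)\,ds$ for $s<0$ and $\kappa^+(d\omega)\,ds$ for $s>0$. Add an independent point $(\omega_0,0)$, where $\omega_0$ has law $\kappa^-/|\kappa^-|$. Points with $s_i\le0$ are \emph{inner} and have sign $e_i=-1$. The others are \emph{outer} and have sign $e_i=1$. An \emph{exchange} is a finite non-empty set $J$ with equally many inner and outer points. Its cost is
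\[
H(J)=\sum_{i\in J}|s_i|-\Big|\sum_{i\in J}e_i\tau(r\omega_i)\Big|^2.
\]
Let $\Pi(\kappa^-,\kappa^+,r)$ be the probability that every exchange has positive cost, and write $\Pi(\theta)=\Pi(\kappa_\theta^-,\kappa_\theta^+,r)$.

\begin{theorem}\label{th:saddle}
Suppose that (A), (B) and (C) hold. For every sufficiently small neighborhood $U$ of $\theta_0$ there are $c>0$ and functions $p_n\ge0$ on $U$ such that, uniformly in Borel sets $A$,
\begin{equation}\label{eq:law}
\PP(\widehat\theta_n\in A)=\int_{A\cap U}p_n(\theta)\,d\theta+O(e^{-cn}),
\end{equation}
and, uniformly in $\theta\in U$,
\begin{equation}\label{eq:saddle}
p_n(\theta)=\Big(\frac n{2\pi}\Big)^{(d+1)/2}a(\theta)\,\Pi(\theta)\,e^{-nL_n(\theta)}\big\{1+O(\varpi(1/n))\big\}.
\end{equation}
The functions $a$ and $\Pi$ are bounded away from zero and infinity on $U$.
\end{theorem}
The neighborhood does not shrink with $n$. Since $L$ is continuous and $L(\theta_0)=0$, the theorem also gives exact asymptotics for large deviation probabilities near $\theta_0$. Apart from $\Pi$, all factors in~\eqref{eq:saddle} are explicit. For equal intensities $\Pi$ can be computed as well.

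\begin{theorem}\label{th:det}
If $\|K(\kappa,r)\|<1$, then $\Pi(\kappa,\kappa,r)=\det(I-K(\kappa,r))$.
\end{theorem}
A one-dimensional probability of a similar kind, for an integrated exponential random walk, appears in Vysotsky~\cite{Vy}. The determinant has the following interpretation.

\begin{corollary}\label{cor:count}
Under (A), (B) and (C), for sufficiently small $U$, the expected number of separated subsamples with $\theta_S\in U$ tends to $1/\det(I-K_0)$.
\end{corollary}

We have no closed form for $\Pi$ at unequal intensities, but a first order expansion is enough for what follows. Let $s_+$ be the smallest positive $s_i$. Subtract $s_+$ from the second coordinate of each outer point, keeping its sign. We call the result the \emph{closed configuration} and denote its cost function by $H^\circ$. It is distributed as the Poisson process with one inner and one outer point added at level zero. It is independent of $s_+$, which is exponential with rate $|\kappa^+|$. Since $H(J)=H^\circ(J)+s_+|J|/2$,
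\begin{equation}\label{eq:G}
\Pi(\kappa^-,\kappa^+,r)=\PP(s_+>G)=\EE e^{-|\kappa^+|G},\qquad
G=\sup_J\frac{-2H^\circ(J)}{|J|}\ge0.
\end{equation}
With the expectation taken in the model $(\kappa_0,\kappa_0,\rho_0)$, put
\[
b=\frac{\EE\,Ge^{-|\kappa_0|G}}{4\rho_0\gamma\det(I-K_0)},\qquad
\Pi_*(\theta)=\det\big(I-K(\bar\kappa_\theta,r)\big),\qquad \bar\kappa_\theta=\tfrac12(\kappa^-_\theta+\kappa^+_\theta).
\]
If $f$ has a Lipschitz gradient near $\partial E(\theta_0)$, we can define an odd polynomial of degree at most three on $V\times\R$ by
\begin{equation}\label{eq:q}
\begin{split}
q_n(x)&=\ip{\nabla\log(a\Pi_*)}{x}-L_3(x)+\frac{\eps_n\ip{\nabla F}{x}}{\gamma(1-\gamma)}-b\,(W^{-1}x)_r,\\
L_3(x)&=\tfrac12\ip{\zeta}{\Lambda''(x,x)}-\tfrac12\ip{\zeta}{(\Omega'x)\zeta}+\tfrac16\EE\ip{\zeta}{\Psi(X_1,\theta_0)}^3,
\qquad\zeta=\Omega^{-1}\Lambda'x.
\end{split}
\end{equation}
Here all functions and derivatives are evaluated at $\theta_0$, and the subscript $r$ denotes the last coordinate.

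\begin{theorem}\label{th:edge}
Suppose that (A), (B) and (C) hold, and let
\[
d_n=\sup_{A\text{ Borel}}\Big|\PP\big(\sqrt n(\widehat\theta_n-\theta_0)\in A\big)-\int_A\phi_W(x)\,dx\Big|.
\]
\begin{itemize}
\item[(i)] We have $d_n=O(\varpi(n^{-1/2}))$. In particular $d_n\to0$, and $d_n=O(n^{-\alpha/2})$ if $f$ is H\"older continuous of order $\alpha\in(0,1]$ near $\partial E(\theta_0)$.
\item[(ii)] If $f$ has a Lipschitz gradient near $\partial E(\theta_0)$, then, uniformly in Borel sets $A$,
\[
\PP\big(\sqrt n(\widehat\theta_n-\theta_0)\in A\big)=\int_A\phi_W(x)\Big(1+\frac{q_n(x)}{\sqrt n}\Big)dx+O\Big(\frac1n\Big).
\]
\item[(iii)] The H\"older rates in (i) are optimal. For every $f$ as in (ii), $\liminf\sqrt n\max(d_n,d_{n+1})>0$. For every $\alpha\in(0,1)$ there is a spherically symmetric density satisfying (A)--(C), H\"older of order $\alpha$ near $\partial E(\theta_0)$, with $\liminf n^{\alpha/2}d_n>0$.
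\end{itemize}
\end{theorem}
The constant $b$ is the only quantity in~\eqref{eq:q} that refers to the Poisson model. Since $(W^{-1}x)_r\phi_W=-\partial\phi_W/\partial x_r$, it disappears when the radius is integrated out. Hence the Edgeworth expansion of $(\widehat\mu_n,\widehat\Sigma_n)$ is explicit in terms of $f$. We do not obtain terms beyond the one in (ii).

For comparison, we determine the size of the remainder in~\eqref{eq:linear}. The result is an analogue of Kiefer's theorem for sample quantiles~\cite{Kie}.
\begin{prop}\label{prop:BK}
Suppose that (A), (B) and (C) hold and that $\varpi(t)=o(\sqrt t)$ as $t\downarrow0$. Let $Z\sim N(0,W)$ and $\widetilde Z\sim N(0,I)$ be independent. Then $n^{3/4}\mathcal R_n$ converges in distribution to $\Lambda'(\theta_0)^{-1}\Upsilon(Z)^{1/2}\widetilde Z$, where
\[
\Upsilon(y)=\gamma\int|\ell_y|\,(\tau_0,1)\otimes(\tau_0,1)\,d\kappa_0.
\]
\end{prop}

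\section{Elliptically contoured densities}\label{sec:ell}
After standardization, an elliptically contoured density takes the form $f(x)=f_0(|x|^2)$. Suppose that $f_0$ is strictly decreasing, and continuous near $\rho_0^2$. Then (B) holds. So does (A), and $E(\theta_0)$ is the centered ball of probability $\gamma$ (Theorem~1 in~\cite{BDJ}; see Section~4 of~\cite{CL10}). Define
\[
\chi_1=\frac{2|\kappa_0|\rho_0^2}{k},\qquad \chi_2=\frac{2|\kappa_0|\rho_0^4}{k(k+2)}.
\]
\begin{corollary}\label{cor:ell}
For such a density $\chi_1,\chi_2<1$, condition (C) holds, and
\[
\Pi(\theta_0)=(1-\chi_1)^k(1-\chi_2)^{(k-1)(k+2)/2}.
\]
The law of $\sqrt n(\widehat\theta_n-\theta_0)$ converges to its normal limit in total variation, at rate $O(n^{-1/2})$ if $f_0$ is Lipschitz near $\rho_0^2$. If $f_0$ has a Lipschitz derivative there, then the total variation distance between the law of $\sqrt n(\widehat\mu_n-\mu_0)$ and its normal limit is $O(1/n)$.
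\end{corollary}
The last statement holds for every point symmetric density that satisfies the conditions of Theorem~\ref{th:edge}(ii). For the bivariate normal distribution and $\gamma=1/2$ one finds $\chi_1=\log2$ and $\chi_2=\frac12(\log 2)^2/(1-\log2)$. Then $1/\Pi(\theta_0)\approx225$, which is the factor mentioned in the introduction.

\section{Appendix}
Below, $c$ and $C$ are positive constants that may depend on $P$, $\gamma$ and $U$, but not on $n$ or $\theta\in U$. We take $n$ large and write $P_n$ for the empirical measure. By concavity, $\varpi(Rt)\le R\varpi(t)$ for $R\ge1$.

A distribution under which $\tau$ has mean $u=(a,A)$ has covariance matrix $I+A-aa'$. We write
\begin{equation}\label{eq:Delta}
\log\det(I+A-aa')=\Tr(A)-\Delta(u),\qquad \Delta(u)=|u|^2+O(|u|^3)\quad(u\to0),
\end{equation}
with $\Delta(u)=\infty$ if the matrix is not positive definite.

\subsection{Proof for Section~\ref{sec:def}}
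\textbf{Proof of Proposition~\ref{prop:crit}:}
In~\eqref{eq:deriv}, replace the coordinate $t$ by $\tilde t=2\ip v{\bar\tau_0}+\Tr(A)+2\rho_0t$. Then $\ell_y=2\ip v{\tau_0-\bar\tau_0}+\tilde t$ and
\[
\Lambda'(\theta_0)y=\gamma\big((K_0-I)v+\tilde t|\kappa_0|\bar\tau_0,\ \tilde t|\kappa_0|\big).
\]
This gives~\eqref{eq:detL} up to the sign of $\det(I-K_0)$.

Fix $v\in V$. For small $\eta$, choose $t_\eta$ such that $E_\eta=E(\theta_0+(\eta v,t_\eta))$ has probability $\gamma$. By the last display, $|x|^2-\rho_0^2=2\eta\ip v{\tau_0(\omega)-\bar\tau_0}+o(\eta)$ on $\partial E_\eta$. In the coordinates $\omega=x/|x|$ and $\sigma=|x|^2-\rho_0^2$, the measure $P/\gamma$ is $(1+o(1))\kappa_0(d\omega)\,d\sigma$ as $\sigma\to0$. Hence the mean $u_\eta=(a_\eta,A_\eta)$ of $\tau$ on $E_\eta$ satisfies
\[
u_\eta=\eta K_0v+o(\eta),\qquad
\Tr(A_\eta)=\frac1\gamma\int(\one_{E_\eta}-\one_{E_0})\,\sigma\,dP=\eta^2\ip v{K_0v}+o(\eta^2).
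\]
By~\eqref{eq:Delta} and the optimality of $E_0$, we get $\ip v{(K_0-K_0^2)v}\ge0$. So the eigenvalues lie in $[0,1]$, and non-singularity is equivalent to (C).

Theorem~\ref{th:edge}(i) shows that (C) implies tightness. For the converse, note that
\begin{equation}\label{eq:score}
P_n\Psi(\cdot,\widehat\theta_n)=(0,\eps_n/n),
\end{equation}
because $S_n$ is separated. Up to constants, the coordinates of $\Psi(\cdot,\theta)$ are quadratic polynomials multiplied by indicators of ellipsoids. For $\theta$ near $\theta_0$ they form a bounded class with polynomial uniform covering numbers, hence a Donsker class, and they are continuous in $L^2(P)$. Tightness and~\eqref{eq:score} therefore give
\[
\Lambda'(\theta_0)\sqrt n(\widehat\theta_n-\theta_0)=-\sqrt nP_n\Psi(\cdot,\theta_0)+o_\PP(1).
\]
The limiting covariance $\Omega(\theta_0)$ is block diagonal, with blocks $\gamma\Gamma(\theta_0)$ and $\gamma(1-\gamma)$. It is non-singular, since $\ip v\tau$ is a non-constant polynomial for $v\ne0$. Thus $\Lambda'(\theta_0)$ is onto.
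\tqed

\subsection{Proofs for Section~\ref{sec:main}}
Four lemmas prepare the proof of Theorem~\ref{th:saddle}.

\begin{lemma}\label{lem:reg}
Near $\theta_0$ the minimizer $\lambda(\theta)$ exists and is unique. The functions $\lambda$, $F$, $M$, $\Gamma$ and the moments of $\Psi(X_1,\theta)$ have derivatives with modulus of continuity $C\varpi$. If $f$ has a Lipschitz gradient near $\partial E(\theta_0)$, they have Lipschitz second derivatives.
\end{lemma}
\noindent\textbf{Proof:}
Consider $\int_{E(\theta)}\psi(x,\theta,\lambda)f(x)\,dx$ with $\psi$ smooth. By the rule for differentiating over a moving domain (compare Lemma~5.1 in~\cite{CL10}), each partial derivative is an integral of the same type plus a term
\[
\int_\Sph\tilde\psi(\omega,\theta,\lambda)f(m+r\Sigma^{1/2}\omega)\,d\omega,
\]
with $\tilde\psi$ smooth. So these integrals have the stated regularity. The function minimized in the definition of $M$ is strictly convex in $\lambda$, and at $\theta_0$ it has the non-degenerate critical point $\lambda=0$. The implicit function theorem completes the proof.
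\tqed

\begin{lemma}\label{lem:cons}
For every neighborhood $U$ of $\theta_0$, $\PP(\widehat\theta_n\notin U)\le Ce^{-cn}$.
\end{lemma}
\noindent\textbf{Proof:}
Let $\|P_n-P\|$ be the largest discrepancy over the sets $\{q\le0\}$, with $q$ a polynomial of degree at most two. By the Vapnik--Chervonenkis inequality, it suffices to show that $\widehat\theta_n\to\theta_0$ along any deterministic sequence of samples with $\|P_n-P\|\to0$. Along such a sequence $P_n\to P$ weakly.

Comparison with the $h$ points nearest to the origin gives $\limsup\det\widehat\Sigma_n\le1$. For each unit vector $a$, the slab $\{|a'(x-\widehat\mu_n)|^2\le2a'\widehat\Sigma_na\}$ has $P_n$-mass at least $\gamma/2$. Thin slabs have uniformly small $P$-mass, so the eigenvalues of $\widehat\Sigma_n$ are bounded below, and hence also above. The set $E(\widehat\mu_n,\widehat\Sigma_n,\sqrt{2k})$ has $P_n$-mass at least $\gamma/2$, so $\widehat\mu_n$ is bounded. Since $P(E(\widehat\theta_n))\to\gamma<1$, so is $\widehat\rho_n$.

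For a limit point $\theta=(m,\Sigma,r)$ we have $P(E(\theta))=\gamma$, and $P$ conditioned on $E(\theta)$ has mean $m$ and covariance $\Sigma$, with $\det\Sigma\le1$. Then $(m,\Sigma)=(0,I)$ by (A), and $r=\rho_0$ by (B).
\tqed

\begin{lemma}\label{lem:loc}
Let $0<\beta_1<\beta_2<1$ and $T<\infty$. Consider random points $(\sigma_i,t_i)\in[0,\infty]\times V$ with $|t_i|\le T$, formed by finitely many independent points and an independent, possibly empty, Poisson process. Suppose that
\[
Y(v)=\sum_i(2\ip v{t_i}-\sigma_i)_+\quad\text{satisfies}\quad \EE Y(v)\le\beta_1|v|^2+T|v|\quad\text{for all }v\in V.
\]
Then the probability that some finite set $J$ satisfies
\[
R\le\sum_{i\in J}\sigma_i\le\frac1{\beta_2}\Big|\sum_{i\in J}t_i\Big|^2+1
\]
is at most $Ce^{-c\sqrt R}$, with constants depending only on $\beta_1,\beta_2,T$ and $d$.
\end{lemma}
\noindent\textbf{Proof:}
We may assume that $R$ is large. Identify $V$ with $\R^d$, put $\xi=\sum_Jt_i$, and take $v\in\mathbb Z^d$ within distance $\sqrt d$ of $\xi/\beta_2$. Then $|v|\ge\sqrt R/2$ and
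\[
Y(v)\ge2\ip v\xi-|\xi|^2/\beta_2-1\ge\beta_2|v|^2-d-1.
\]
For fixed $v$, the terms of $\widetilde Y=Y(v)/(2T|v|)$ lie in $[0,1]$, so $\EE e^{u\widetilde Y}\le\exp\{(e^u-1)\EE\widetilde Y\}$ for $u>0$. Choose $u$ with $(e^u-1)\beta_1<u\beta_2$. By Markov's inequality the displayed event has probability at most $Ce^{-c|v|}$. Now sum over $v$.
\tqed

Fix $\|K_0\|<\beta_1<\beta_2<1$. We apply the lemma to points $(\omega_i,s_i)$, with $\sigma_i=|s_i|$ and
\[
|t_i-e_i(\tau_0(\omega_i)-\bar\tau_0)|\le\eta.
\]
Apart from at most two points, their mean measure will be at most $(1+\eta)\kappa_0(d\omega)\,ds$. Integration over $s$ then gives
\begin{equation}\label{eq:mean}
\EE Y(v)\le2(1+\eta)\sum_\pm\int\big(\pm\ip v{\tau_0-\bar\tau_0}+\eta|v|\big)_+^2\,d\kappa_0+C|v|\le\beta_1|v|^2+C|v|,
\end{equation}
provided that $\eta$ is fixed small enough. Note that $\bar\tau_0$ cancels from any sum over an exchange.

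In particular, for $U$ small this applies to the closed configuration of the model $(\kappa_\theta^-,\kappa_\theta^+,r)$, with $t_i=e_i(\tau(r\omega_i)-\bar\tau_0)$. Let $R^*\ge1$ be the smallest number such that all exchanges with $H^\circ(J)\le1$ lie in $\{|s|\le R^*\}$. Let $N^*$ be the number of points of the closed configuration in this layer. Then
\begin{equation}\label{eq:Rstar}
\PP(R^*>R)\le Ce^{-c\sqrt R},\qquad G\le CN^*.
\end{equation}
Together with Poisson tail bounds, this shows that all moments of $R^*$, $N^*$ and $G$ are bounded on $U$. It also shows that the supremum in~\eqref{eq:G} is attained. By Jensen's inequality, $\Pi(\theta)\ge c$.

Next, fix a closed ball $D$ in the interior of $E(\theta_0)$ on which $f$ is continuous and positive. Put $D_\theta=\Sigma^{-1/2}(D-m)$ and $j_0=2k+4$.

\begin{lemma}\label{lem:llt}
Let $Z_1,Z_2,\ldots$ be independent, with density proportional to $g^-_\theta\one_{\{|z|\le\varrho\}}$, and let $u_\varrho$ and $\Gamma_\varrho$ be the mean and covariance of $\tau(Z_1)$. The following hold uniformly for $\theta$ near $\theta_0$ and $\varrho\le r$ near $r$.
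\begin{itemize}
\item[(i)] For $j\ge j_0$, given $Z_1,\ldots,Z_j\in D_\theta$, the sum $\sum_{i\le j}\tau(Z_i)$ has a continuous density $\psi_j\le Cj^{-d/2}$.
\item[(ii)] The law of $\sum_{i\le N}\tau(Z_i)$, restricted to the event that at least $j_0$ of these $Z_i$ lie in $D_\theta$, has a continuous density. Its value at $x$ is
\[
(2\pi N)^{-d/2}(\det\Gamma_\varrho)^{-1/2}\Big\{1+O\Big(\frac{1+|x-Nu_\varrho|^2}N\Big)\Big\}.
\]
\end{itemize}
\end{lemma}
\noindent\textbf{Proof:}
Write the characteristic function of $\tau(Z_1)$ as $\varphi=p\varphi_1+(1-p)\varphi_2$, according to whether $Z_1\in D_\theta$ or not. Here $p\ge c$.

By the Wishart change of variables, the map from $j>k$ points to their mean and covariance sends Lebesgue measure to a multiple of $(\det\Sigma)^{(j-k-2)/2}dm\,d\Sigma$. The map $(m,\Sigma)\mapsto(m,\Sigma+mm'-I)$ has Jacobian one. Taking $j=k+2$, we see that $\varphi_1^{k+2}$ is the transform of a uniformly bounded density with uniformly bounded support. By Plancherel's theorem $\int|\varphi_1|^{j_0}\le C$. Such a density cannot concentrate near a level set of $e^{i\ip\zeta\cdot}$, so for each $\epsilon>0$ we also have $|\varphi_1(\zeta)|\le1-c$ on $|\zeta|\ge\epsilon$. For small $\epsilon$, Taylor's formula gives $|\varphi_1(\zeta)|\le e^{-c|\zeta|^2}$ on $|\zeta|\le\epsilon$. Fourier inversion proves (i).

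The measure in (ii) has transform $\sum_{j\ge j_0}\binom Nj(p\varphi_1)^j((1-p)\varphi_2)^{N-j}$. On $|\zeta|\ge\epsilon$ its modulus is at most $C|\varphi_1|^{j_0}(1-pc)^N$, and on $|\zeta|\le\epsilon$ it equals $\varphi^N+O(e^{-cN})$. Since $\tau(Z_1)$ is bounded, for $|\zeta|\le\epsilon\sqrt N$,
\[
e^{-i\sqrt N\ip\zeta{u_\varrho}}\varphi(\zeta/\sqrt N)^N
=e^{-\ip\zeta{\Gamma_\varrho\zeta}/2}\big(1+iN^{-1/2}p_3(\zeta)\big)+O(N^{-1}e^{-c|\zeta|^2}),
\]
where $p_3$ is a cubic form with bounded coefficients. Invert at $\tilde x=(x-Nu_\varrho)/\sqrt N$. The Gaussian term gives the leading constant times $1+O(|\tilde x|^2)$. Because $p_3$ is odd, its contribution is $O(|\tilde x|/\sqrt N)$.
\tqed

\noindent\textbf{Proof of Theorem~\ref{th:saddle}:}
Given $\theta$, describe an observation by
\[
z_i=\Sigma^{-1/2}(X_i-m),\qquad\omega_i=z_i/|z_i|,\qquad s_i=h(|z_i|^2-r^2).
\]
The \emph{shell} of $\theta$ is the region $|s|\le\delta h$. Here $\delta>0$ is a small constant, subject to the requirements in Step~2. Given $\delta$, take $U$ so small that, for all $\theta,\tilde\theta\in U$, the symmetric difference of $E(\theta)$ and $E(\tilde\theta)$ lies in the shell of $\theta$, while $D$ lies in $E(\theta)$ and outside the shell.

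\medskip\noindent\emph{Step 1: an exact formula.}
Let $S$ be separated and $\theta=\theta_S$, so that $\sum_S\tau(z_i)=0$. By~\eqref{eq:Delta}, carrying out an exchange $J$ changes $h^2\log\det\Sigma_S$ by
\begin{equation}\label{eq:Hn}
H_n(J)=\sum_{i\in J}|s_i|-h^2\Delta(\xi_J/h),\qquad \xi_J=\sum_{i\in J}e_i\tau(z_i).
\end{equation}
For fixed $n$ and $\theta$, we use~\eqref{eq:Hn} to define $H_n$ as a function of the points $(\omega_i,s_i)$. Let $B_R$ be the event that $H_n(J)\le0$ for some exchange in $\{|s|\le R\}$; thus $B_0=\emptyset$.

Call $S$ a \emph{candidate} if it is separated, $\theta_S\in U$, at least $j_0$ of its points lie in $D$, and all exchanges in its shell have $H_n>0$. There is at most one candidate, since two candidates would differ by an exchange in the shell of either, and each would have the smaller determinant. By Lemma~\ref{lem:cons}, $S_n$ is a candidate with probability $1-O(e^{-cn})$. So~\eqref{eq:law} holds if $p_n$ is the density of $\theta_S$ on the event that a candidate $S$ exists.

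To express this density, let $Q$ be the law of independent points $z_1,\ldots,z_n$, where $z_1=r\omega_1$ with $\omega_1\sim\kappa_\theta^-/|\kappa_\theta^-|$, the points $z_2,\ldots,z_h$ have density $g^-_\theta$, and the others have density $g_\theta^+$. With $j$ the number of points in $D_\theta$, put
\[
w=\one_{\{j\ge j_0\}}\,\psi_j\Big(-\sum_{i\le h,\ z_i\notin D_\theta}\tau(z_i)\Big).
\]
We claim that
\begin{equation}\label{eq:exact}
p_n(\theta)=\binom nh\frac{h^d}{(\det\Sigma)^{(k+2)/2}}\,M(\theta)^h(1-F(\theta))^{n-h}\,2rh|\kappa_\theta^-|\int_{B_{\delta h}^c}w\,dQ.
\end{equation}
By symmetry, take $S=\{X_1,\ldots,X_h\}$ and multiply by $\binom nh$. Condition on which observations lie in $D$ and on the values of the others. By the argument for Lemma~\ref{lem:llt}(i),
\[
h^{-1}\sum_{i\le h}\tau(X_i)=(m_S,\Sigma_S+m_Sm_S'-I)
\]
has a continuous conditional density. For fixed $(m,\Sigma)$, the map $\tau(x)\mapsto\tau(\Sigma^{-1/2}(x-m))$ extends to an affine map of $V$ with determinant $(\det\Sigma)^{-(k+2)/2}$. So the conditional density of $(m_S,\Sigma_S)$ at $(m,\Sigma)$ is $h^d(\det\Sigma)^{-(k+2)/2}$ times that of $\sum_{i\le h}\tau(z_i)$ at zero.

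Keeping $(m,\Sigma)$ fixed, integrate over the observations outside $D$. There are $h$ choices for the point of $S$ with the largest $|z_i|$, and we write this point as $r\omega$. On $\{\sum_{i\le h}\tau(z_i)=0\}$ we have $\prod_{i\le h}f_\theta(z_i)=M(\theta)^h\prod_{i\le h}g_\theta^-(z_i)$. Moreover, $g^-_\theta(r\omega)r^{k-1}d\omega\,dr=2r\kappa^-_\theta(d\omega)\,dr$. The remaining $n-h$ points must satisfy $|z_i|>r$, where $f_\theta=(1-F(\theta))g^+_\theta$. This proves~\eqref{eq:exact}.

Define the finite measure $d\widetilde Q=(2\pi h)^{d/2}(\det\Gamma(\theta))^{1/2}w\,dQ$. By Stirling's formula and $\Pi(\theta)\ge c$, it remains to prove that
\begin{equation}\label{eq:goal}
\widetilde Q(B^c_{\delta h})=\Pi(\theta)+O(\varpi(1/n)).
\end{equation}

\medskip\noindent\emph{Step 2: localization.}
Outside an event of $Q$-probability $O(e^{-cn})$ we have $j\ge cn$. By Lemma~\ref{lem:llt}(i),
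\begin{equation}\label{eq:dom}
\widetilde Q(B)\le CQ(B)+Ce^{-cn}\quad\text{for every event }B.
\end{equation}
Outside another such event, the shell contains at most $C_0\delta n$ points, with $C_0$ independent of $\delta$. For small $\delta$, this implies $h^2\Delta(\xi_J/h)\le|\xi_J|^2/\beta_2$ for all exchanges in the shell. For small $\delta$ and $U$, the bound~\eqref{eq:mean} also holds under $Q$, with $t_i=e_i(\tau(z_i)-\bar\tau_0)$ in the shell and $(\sigma_i,t_i)=(\infty,0)$ elsewhere. Lemma~\ref{lem:loc} and~\eqref{eq:dom} give
\begin{equation}\label{eq:tail}
\widetilde Q(B_{\delta h}\setminus B_R)\le Ce^{-c\sqrt R},\qquad 0\le R\le\delta h.
\end{equation}

Let $\mathsf P$ be the law of the Poisson model $(\kappa_\theta^-,\kappa_\theta^+,r)$, and let $N_R$ be the number of points in $\{|s|\le R\}$. Put $R_n=\lceil(\log n)^3\rceil$. For $1\le R\le R_n$, the mean of $e^{N_R}$ is at most $e^{CR}$ under $Q$ and $\mathsf P$. Hence $\{N_R>(\log n)^4\}$ has mass $O(e^{-c(\log n)^4})$ under $\widetilde Q$ and $\mathsf P$. These events are negligible even after summation over integers $R\le R_n$, and we discard them. On their complements,~\eqref{eq:Delta} shows that every exchange in $\{|s|\le R\}$ satisfies
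\begin{equation}\label{eq:HH}
|H_n(J)-H(J)|\le C|J|^2(|J|+R)/n\le1.
\end{equation}
Put $A_R=B_R\setminus B_{R-1}$. By~\eqref{eq:HH} and Lemma~\ref{lem:loc}, $\mathsf P(A_R)\le Ce^{-c\sqrt R}$. With~\eqref{eq:dom}, \eqref{eq:tail} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:AR}
\int_{A_R}(R+N_R)^2\,d(\widetilde Q+\mathsf P)\le CR^2e^{-c\sqrt R},\qquad1\le R\le R_n.
\end{equation}

\medskip\noindent\emph{Step 3: comparison of the measures.}
Let $\mathcal L_R$ be the density of $\widetilde Q$ with respect to $\mathsf P$ for the configuration in $\{|s|\le R\}$. We claim that
\begin{equation}\label{eq:LR}
|\log\mathcal L_R|\le C(R+N_R)^2\varpi(1/n).
\end{equation}
The point at level zero has the same law under $Q$ and $\mathsf P$. Put $n^-=h-1$ and $n^+=n-h$, and let $N^\pm$ count the other points in the layer on each side. Under $Q$, one point has $(\omega,s)$-density $\pi^\pm=|z|^{k-2}g_\theta^\pm(z)/(2h)$. Let $p^\pm$ be its integral over the layer. The unordered configuration on one side has density
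\[
\frac{n^\pm!}{(n^\pm-N^\pm)!}(1-p^\pm)^{n^\pm-N^\pm}\prod_i\pi^\pm(\omega_i,s_i)\ \text{ under }Q,\qquad
e^{-R|\kappa^\pm_\theta|}\prod_i\frac{d\kappa_\theta^\pm}{d\omega}(\omega_i)\ \text{ under }\mathsf P.
\]
In the layer, $n^\pm\pi^\pm$ and $d\kappa_\theta^\pm/d\omega$ are bounded away from zero and infinity, and they differ by $O(R\varpi(1/n))$. Thus the logarithm of the ratio of these densities obeys the bound in~\eqref{eq:LR}.

To pass from $Q$ to $\widetilde Q$, we need the conditional mean of $w$ given the layer. This is the density in Lemma~\ref{lem:llt}(ii), with $N=n^--N^-$ and $\varrho^2=r^2-R/h$, at a point $x=O(N_R)$. Since $\tau$ is centered under $g_\theta^-$, we have $u_\varrho=O(R/n)$ and $\Gamma_\varrho=\Gamma(\theta)+O(R/n)$. The additional factor is therefore $1+O((R+N_R)^2/n)$, which proves~\eqref{eq:LR}.

Now use $|\mathcal L_R-1|\le(1+\mathcal L_R)|\log\mathcal L_R|$. Taking $R=1$ shows that $\widetilde Q$ has total mass $1+O(\varpi(1/n))$. Since $A_R$ is determined by the layer $\{|s|\le R\}$, \eqref{eq:AR} gives
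\[
|\widetilde Q(B_{R_n})-\mathsf P(B_{R_n})|\le\sum_{R=1}^{R_n}|\widetilde Q(A_R)-\mathsf P(A_R)|
\le C\varpi(1/n)\sum_{R\ge1}R^2e^{-c\sqrt R}.
\]
In view of~\eqref{eq:tail}, we conclude that $\widetilde Q(B^c_{\delta h})=\mathsf P(B_{R_n}^c)+O(\varpi(1/n))$.

\medskip\noindent\emph{Step 4: comparison of the costs.}
We work under $\mathsf P$. By~\eqref{eq:Rstar}, $s_++R^*\le R_n$ outside an event of probability $o(1/n)$. Let $J$ be an exchange in $\{|s|\le R_n\}$ with $\min(H(J),H_n(J))\le0$. Then $H(J)\le1$ by~\eqref{eq:HH}. Hence $H^\circ(J)\le1$ and $s_+\le G+1$. So $J$ has at most $N^*$ points, all with $|s_i|\le R^*+G+1$, and a second use of~\eqref{eq:HH} gives
\[
|H_n(J)-H(J)|\le C(R^*+N^*)^3/n.
\]
Always $H(J)\ge(s_+-G)|J|/2$, with equality for an exchange that attains $G$. Therefore the events $B_{R_n}^c$ and $\{s_+>G\}$ can differ only if $|s_+-G|\le C(R^*+N^*)^3/n$. Since $s_+$ has a bounded density and is independent of $(G,R^*,N^*)$, this has probability $O(1/n)$. By~\eqref{eq:G}, this proves~\eqref{eq:goal}.
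\tqed

\noindent\textbf{Proof of Theorem~\ref{th:det}:}
We count the solutions of a family of minimization problems in two ways. Take a Poisson process with intensity $\kappa(d\omega)\,ds$ on $\Sph\times\R$, without an added point. Write $K=K(\kappa,r)$ and $t_i=\tau(r\omega_i)-\bar\tau$. For $(v,u)\in V\times\R$, put
\[
s_i^v=s_i-2\ip v{t_i},\qquad S(v,u)=\{i:s_i^v\le u\},\qquad S_0=S(0,0).
\]
For any set $S$ that differs from $S_0$ in finitely many points, define
\[
\big(\sigma(S),\xi(S),j(S)\big)=\sum_{i\in S\setminus S_0}(s_i,t_i,1)-\sum_{i\in S_0\setminus S}(s_i,t_i,1).
\]
Partition $\Sph$ into finitely many small cells, apply the strong law of large numbers in each cell, and let the mesh tend to zero. This shows that, almost surely, as $|v|+|u|\to\infty$,
\begin{equation}\label{eq:lln}
\mathcal T(v,u):=\big(v-\xi(S(v,u)),\ j(S(v,u))\big)=\big((I-K)v,\ |\kappa|u\big)+o(|v|+|u|).
\end{equation}
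In the same way, $\sup_S\{2\ip v{\xi(S)}-\sigma(S)\}=\ip v{Kv}+o(|v|^2)$, the supremum being attained at $S(v,0)$. Fix $\|K\|<\beta<1$. Taking $v=\xi(S)/\beta$ gives $|\xi(S)|^2\le\beta\sigma(S)+C'$ for all $S$, with a finite random $C'$.

For $(y,j)\in V\times\mathbb Z$, consider the problem
\begin{equation}\label{eq:prob}
\text{minimize}\quad\sigma(S)-|y+\xi(S)|^2\quad\text{subject to }j(S)=j.
\end{equation}
The objective tends to infinity with $\sigma(S)=\sum_{S\triangle S_0}|s_i|$, and only finitely many $S$ have $\sigma(S)$ below a given level. So a minimizer exists. It is unique for almost every $y$, because almost surely the objectives of any two distinct sets differ by a non-zero affine function of $y$.

Given $S$, put $v=y+\xi(S)$. Replacing $S$ by $\tilde S$ changes the objective by
\[
\sum_{\tilde S\setminus S}s_i^v-\sum_{S\setminus\tilde S}s_i^v-|\xi(\tilde S)-\xi(S)|^2.
\]
Call $(v,u)$ \emph{good} if $u$ is one of the $s_i^v$ and every exchange in the configuration $(\omega_i,s_i^v-u)$ has positive cost. If $S$ is the unique minimizer, exchanges of one pair show that $S=S(v,u)$ with $u=\max_Ss_i^v$. The last display is then the cost of the exchange $S\triangle\tilde S$, so $(v,u)$ is good. Conversely, if $(v,u)$ is good, then $S(v,u)$ is the unique solution of~\eqref{eq:prob} for $(y,j)=\mathcal T(v,u)$.

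For each $S$ the correspondence between $v$ and $y$ is a translation. It follows that $\mathcal T$ maps the measure
\[
\mathcal M(A)=\int_V\#\{u:(v,u)\in A\text{ is good}\}\,dv
\]
onto the product of Lebesgue measure on $V$ and counting measure on $\mathbb Z$. Let $\mathcal B$ be the inverse image of the unit ball under the linear map in~\eqref{eq:lln}. Then, almost surely,
\[
\frac{\mathcal M(R\mathcal B)}{\mathrm{vol}(R\mathcal B)}\to|\kappa|\det(I-K),\qquad R\to\infty.
\]
On the other hand, for each $v$ the points $(\omega_i,s_i^v)$ again form a Poisson process with intensity $\kappa(d\omega)\,ds$. By the Mecke formula (Theorem~4.1 in~\cite{LP}), the ratio has expectation $|\kappa|\Pi(\kappa,\kappa,r)$. Counting all points instead of only the good ones shows that it is bounded in $L^2$ for $R\ge1$. Hence the expectations converge to the almost sure limit.
\tqed

The proof of Theorem~\ref{th:edge} needs an expansion of $\Pi$.
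\begin{lemma}\label{lem:Pi}
With $y=\theta-\theta_0$, we have $\Pi(\theta)=\Pi_*(\theta)\{1-b\,\partial_rL(\theta)\}+O(|y|\varpi(|y|))$.
\end{lemma}
\noindent\textbf{Proof:}
Let $(\kappa^-_t,\kappa^+_t)$, $|t|\le1$, be a line segment of pairs of intensities whose densities are uniformly close to that of $\kappa_0$ and have $t$-derivatives $O(\epsilon)$. We first show that, for bounded measurable $\psi$ and fixed $r$,
\begin{equation}\label{eq:smooth}
\Big|\frac{d^l}{dt^l}\EE_t\psi(G)\Big|\le C\epsilon^l\sup|\psi|,\qquad l=1,2.
\end{equation}
Let $G_R$ be the maximum in~\eqref{eq:G} over exchanges in the layer $\{|s|\le R\}$ of the closed configuration. Then
\[
\psi(G)=\psi(G_0)+\sum_{R\ge1}\big(\psi(G_R)-\psi(G_{R-1})\big),
\]
and the term with index $R$ vanishes unless $R^*>R-1$. The closed configuration in this layer has density
\[
\frac{e^{-R(|\kappa_t^-|+|\kappa_t^+|)}}{|\kappa_t^-|\,|\kappa_t^+|}\prod_{\text{inner}}\frac{d\kappa_t^-}{d\omega}(\omega_i)\prod_{\text{outer}}\frac{d\kappa_t^+}{d\omega}(\omega_i).
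\]
Its $l$-th derivative is bounded by $C\epsilon^l(R+N_R)^l$ times the density itself, where $N_R$ is the number of points in the layer. The bound~\eqref{eq:Rstar} holds uniformly along the segment. So we may differentiate the series of expectations term by term, and~\eqref{eq:smooth} follows.

By Lemma~\ref{lem:reg},
\[
\frac{d\kappa^-_\theta}{d\kappa^+_\theta}(\omega)=\frac{\gamma(1-F(\theta))}{(1-\gamma)M(\theta)}e^{\ip{\lambda(\theta)}{\tau(r\omega)}}=1+O(|y|).
\]
Apply~\eqref{eq:smooth} to the segment from $(\kappa_\theta^+,\kappa_\theta^-)$ to $(\kappa_\theta^-,\kappa_\theta^+)$, with the fixed function $\psi(G)=e^{-|\kappa_\theta^+|G}$. The cost $H^\circ$ is unchanged when inner and outer points switch roles, so $\EE_t\psi(G)$ is even in $t$. Writing $\bar\EE$ for expectation in the model $(\bar\kappa_\theta,\bar\kappa_\theta,r)$, we obtain from Theorem~\ref{th:det}
\[
\Pi(\theta)=\bar\EE e^{-|\kappa^+_\theta|G}+O(|y|^2)
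=\Pi_*(\theta)-\tfrac12\big(|\kappa_\theta^+|-|\kappa_\theta^-|\big)\,\bar\EE\,Ge^{-|\bar\kappa_\theta|G}+O(|y|^2).
\]
By~\eqref{eq:smooth}, replacing $\bar\kappa_\theta$ by $\kappa_0$ changes the last expectation by $O(\varpi(|y|))$. Replacing $r$ by $\rho_0$, on the same configuration, changes $G$ by at most $C|y|$ times the larger of the two values of $N^*$. Finally, differentiation of $L$ gives $\partial_rL=2r\gamma(|\kappa_\theta^+|-|\kappa_\theta^-|)$, and the lemma follows.
\tqed

\noindent\textbf{Proof of Theorem~\ref{th:edge}:}
For $t=(\lambda,t_0)\in V\times\R$,
\[
\EE e^{\ip t{\Psi(X_1,\theta)}}=e^{-\gamma t_0}\Big(e^{t_0}\int_{|z|\le r}e^{\ip\lambda\tau}f_\theta\,dz+1-F(\theta)\Big).
\]
The minimum over $t$ equals $e^{-L(\theta)}$. Expanding the cumulant generating function of the bounded vector $\Psi$ gives, with all quantities evaluated at $\theta=\theta_0+y$,
\begin{equation}\label{eq:L}
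L=\tfrac12\ip\Lambda{\Omega^{-1}\Lambda}+\tfrac16\EE\ip{\Omega^{-1}\Lambda}{\Psi-\Lambda}^3+O(|\Lambda|^4).
\end{equation}
By Lemma~\ref{lem:reg}, $L=\frac12\ip y{W^{-1}y}+O(|y|^2\varpi(|y|))$, and so $L\ge c|y|^2$ on a small $U$. Since the minimizer $\lambda(\theta)$ is $O(|y|)$, we have $M=F+O(|y|^2)$. Therefore
\begin{equation}\label{eq:Ln}
nL_n-nL=\eps_n\log\frac{\gamma(1-F)}{(1-\gamma)M}+O(1/n)
=-\frac{\eps_n(F-\gamma)}{\gamma(1-\gamma)}+O(|y|^2+1/n).
\end{equation}
Theorem~\ref{th:det}, formula~\eqref{eq:detL} and the block form of $\Omega(\theta_0)$ give
\begin{equation}\label{eq:norm}
a(\theta_0)\Pi(\theta_0)=|\det\Lambda'(\theta_0)|(\det\Omega(\theta_0))^{-1/2}=(\det W)^{-1/2}.
\end{equation}
By Lemmas~\ref{lem:reg} and~\ref{lem:Pi}, $a(\theta)\Pi(\theta)$ differs from this value by $O(\varpi(|y|))$.

Let $\tilde p_n(x)=n^{-(d+1)/2}p_n(\theta_0+x/\sqrt n)$ on $\sqrt n(U-\theta_0)$. Theorem~\ref{th:saddle} now yields
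\[
\tilde p_n(x)\le Ce^{-c|x|^2},\qquad \Big|\log\frac{\tilde p_n(x)}{\phi_W(x)}\Big|\le C(1+|x|)^3\varpi(n^{-1/2}).
\]
Since $|\tilde p_n-\phi_W|\le(\tilde p_n+\phi_W)|\log(\tilde p_n/\phi_W)|$, integration and~\eqref{eq:law} prove (i).

Under the condition of (ii), \eqref{eq:L} gives $L=\frac12\ip y{W^{-1}y}+L_3(y)+O(|y|^4)$. Moreover, $a\Pi_*$ has a Lipschitz gradient, and $\partial_rL=(W^{-1}y)_r+O(|y|^2)$ by Lemma~\ref{lem:reg}. With~\eqref{eq:Ln} and Lemma~\ref{lem:Pi}, we find
\[
\log\frac{\tilde p_n(x)}{\phi_W(x)}=\frac{q_n(x)}{\sqrt n}+O\Big(\frac{1+|x|^4}n\Big).
\]
Exponentiate and integrate over $|x|\le\log n$. The complement contributes $o(1/n)$, which proves (ii).

It follows from (ii) that $2\sqrt n\,d_n=\int|q_n|\phi_W+o(1)$. Now $q_{n+1}-q_n$ is $\eps_{n+1}-\eps_n\in\{-\gamma,1-\gamma\}$ times a fixed non-zero linear function. This proves the first part of (iii).

For the second part, choose a strictly decreasing radial density of the form $c_0-c_1\,\mathrm{sgn}(\sigma)|\sigma|^\alpha$ for small $\sigma=|x|^2-\rho_0^2$, where $c_0,c_1>0$ and the ball of radius $\rho_0$ has mass $\gamma$. Standardization preserves this form. Conditions (A)--(C) hold by Section~\ref{sec:ell}; the verification of (C) below does not use the present theorem. Integration in the coordinates $(\omega,\sigma)$ gives, for some $c_2>0$,
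\[
\Lambda(\theta_0+y)=\Lambda'(\theta_0)y-c_2\int|\ell_y|^{1+\alpha}(\tau_0,1)\,d\kappa_0+O(|y|^2).
\]
Hence $L=\frac12\ip y{W^{-1}y}-B(y)+o(|y|^{2+\alpha})$, with $B$ continuous and positively homogeneous of degree $2+\alpha$. For $y=(0,1)\in V\times\R$, the vector $\Lambda'(\theta_0)y$ and the integral are positive multiples of the same non-zero vector, so $B(y)>0$. Uniformly on compact sets,
\[
\big|n^{\alpha/2}\big(\tilde p_n(x)/\phi_W(x)-1\big)-B(x)\big|\le C|x|^\alpha+o(1),
\]
where $C$ does not depend on the set. On a fixed ball far enough out in the direction $(0,1)$ we have $B(x)\ge C|x|^\alpha+1$. Integration over this ball completes the proof.
\tqed

\noindent\textbf{Proof of Corollary~\ref{cor:count}:}
Ellipsoids form a Vapnik--Chervonenkis class, so the number of separated subsamples is bounded by a polynomial in $n$. We may therefore ignore the event that $D$ contains fewer than $j_0$ observations. The intensity of the remaining $\theta_S$ is given by~\eqref{eq:exact} without the restriction to $B_{\delta h}^c$. Since the total mass of $\widetilde Q$ tends to one uniformly, the expected number is $(1+o(1))\int_Up_n/\Pi$. The measure $p_n(\theta)\,d\theta$ converges weakly to the unit mass at $\theta_0$. The function $1/\Pi$ is bounded, and it is continuous at $\theta_0$ by Lemma~\ref{lem:Pi}. Theorem~\ref{th:det} identifies the limit.
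\tqed

\noindent\textbf{Proof of Proposition~\ref{prop:BK}:}
For $y$ in a fixed ball, put
\[
\psi_{n,y}=n^{1/4}\{\Psi(\cdot,\theta_0+y/\sqrt n)-\Psi(\cdot,\theta_0)\},\qquad \mathbb G_n(y)=\sqrt n(P_n-P)\psi_{n,y}.
\]
These classes have the envelope $Cn^{-1/4}+Cn^{1/4}\one_{\{||x|-\rho_0|\le C/\sqrt n\}}$, which is bounded in $L^2(P)$ and satisfies Lindeberg's condition. Their coordinates are piecewise quadratic, with pieces determined by two ellipsoids, so they are VC-subgraph classes of bounded index. Also $P|\psi_{n,y}-\psi_{n,\tilde y}|^2\le C|y-\tilde y|$. Integration in the coordinates $(\omega,\sigma)$ shows that the covariance of $\psi_{n,y}$ and $\psi_{n,\tilde y}$ tends to
\[
\gamma\int_{\{\ell_y\ell_{\tilde y}>0\}}\min(|\ell_y|,|\ell_{\tilde y}|)\,(\tau_0,1)\otimes(\tau_0,1)\,d\kappa_0.
\]
These are the hypotheses of the central limit theorem for classes that change with $n$ (Theorem~19.28 in~\cite{vdV}). Hence $\mathbb G_n$ converges weakly, uniformly on compact sets, to a continuous Gaussian process with variance $\Upsilon(y)$ at $y$. Its covariance with $\sqrt nP_n\Psi(\cdot,\theta_0)$ is $O(n^{-1/4})$, so the two converge jointly to independent limits.

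By Theorem~\ref{th:edge}(i), $\sqrt n(\widehat\theta_n-\theta_0)$ is tight. By Lemma~\ref{lem:reg}, $\Lambda(\widehat\theta_n)=\Lambda'(\theta_0)(\widehat\theta_n-\theta_0)+o_\PP(n^{-3/4})$. Thus~\eqref{eq:score} gives
\[
n^{3/4}\Lambda'(\theta_0)\mathcal R_n=-\mathbb G_n\big(\sqrt n(\widehat\theta_n-\theta_0)\big)+o_\PP(1).
\]
The result follows from~\eqref{eq:linear} and the continuous mapping theorem.
\tqed

\subsection{Proof for Section~\ref{sec:ell}}
\textbf{Proof of Corollary~\ref{cor:ell}:}
The measure $\kappa_0$ is uniform. For uniform $\omega$, odd moments vanish, $\EE(a'\omega)^2=|a|^2/k$, and $\EE(\omega'A\omega)^2=2\Tr(A^2)/(k(k+2))$ if $\Tr(A)=0$. So $K_0$ has eigenvalue $\chi_1$ on $\R^k$, eigenvalue $\chi_2$ on the matrices with trace zero, and eigenvalue $0$ on the multiples of $I$. Because $f_0$ is strictly decreasing,
\[
\chi_1=\frac{f_0(\rho_0^2)\int_{|x|\le\rho_0}dx}{\int_{|x|\le\rho_0}f(x)\,dx}<1,\qquad
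\chi_2=\frac{f_0(\rho_0^2)\int_{|x|\le\rho_0}|x|^2\,dx}{\int_{|x|\le\rho_0}|x|^2f(x)\,dx}<1.
\]
This proves (C), and Theorems~\ref{th:det} and~\ref{th:edge} apply.

By Theorem~\ref{th:edge}(ii), the law of $\sqrt n\widehat\mu_n$ is within $O(1/n)$, in total variation, of a signed measure whose density is the normal density plus an odd function. This law is invariant under $x\mapsto-x$. Averaging the approximation with its reflection removes the odd function.
\tqed

\end{document}
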